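\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eb}{e^{\bullet}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}

\begin{document}

\begin{center}
{\Large The L\'evy processes with an exit law of Rogozin type.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chaumont, Kyprianou and Pardo computed the exit law from an interval for three L\'evy processes attached to a stable process. Its density has the form $f(x)g(y)/(e^{y-x}-1)$. We find all L\'evy processes whose exit law has this form with a finite sum of products in the numerator: they are those whose Wiener--Hopf factors are ratios of products of gamma functions. For any L\'evy process and any one bounded interval, the number of products is the order of a hypergeometric equation satisfied by the generator. In every order, the factors $f$ and $g$ solve a Fuchsian system. When both ladder indices lie in $(0,1)$, we identify its monodromy and express the exit law by a ratio of two determinants. Up to an integer dilation, no other L\'evy process has holonomic exit laws.

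\medskip
\noindent{\sc Key words and phrases}: L\'evy processes, two-sided exit problem, Lamperti representation, Wiener--Hopf factorisation, Fuchsian systems, holonomic functions.

\medskip
\noindent MSC 2020 subject classifications: 60G51, 60G52, 34M56.
\end{abstract}

\section{Introduction}

The position at which a L\'evy process leaves a half-line can be read from its Wiener--Hopf factors, and these are now known in many examples. Double barrier options and queues with a finite buffer call for the position at which it leaves a bounded interval, and formulae for this are much rarer.

The classical solvable cases are processes with one-sided jumps \cite{Ky}, processes with exponential or similar jumps \cite{KW}, and strictly stable processes, treated by Rogozin \cite{Ro}; see also \cite{PS}. Chaumont, Kyprianou and Pardo \cite{CKP} added the processes $\xi^\uparrow$, $\xi^*$, $\xi^\downarrow$ of \cite{CC}, which underlie conditioned and killed stable processes in Lamperti's representation. Let the stable process $X$ have index $\alpha$ and two-sided jumps, and put $\hat p=\alpha P(X_1<0)$, $p=\alpha-\hat p$. If $T$ is the exit time from $(a,b)$, their Theorem 2 and its two companions state that, for $a<x<b<y$,
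\begin{equation}\label{ckp}
P_x(\xi_T\in\ud y)=\frac{\sin\pi p}{\pi}
\left(\frac{e^b-e^x}{e^y-e^b}\right)^{p}
\left(\frac{e^x-e^a}{e^y-e^a}\right)^{\hat p}
\frac{e^{\gamma(y-x)}}{e^{y-x}-1}\,\ud y,
\end{equation}
with $\gamma=\hat p+1$, $1$ and $\hat p$ respectively. The exit law below $a$ is similar.

These processes were later placed in the hypergeometric \cite{KP} and double hypergeometric \cite{KPV} classes, whose Wiener--Hopf factors contain one or two quotients of gamma functions. The closest result on the two-sided problem that we know is due to Kuznetsov, Kyprianou and Pardo \cite{KKP}. It applies to meromorphic processes and requires the solution of an infinite linear system.

In this paper we extend (\ref{ckp}) to every L\'evy process that has a formula
\begin{equation}\label{rank}
(e^{y-x}-1)\,P_x(\xi_T\in\ud y)=\sum_{i=1}^r f_i(x)\,g_i(\ud y).
\end{equation}
We compute the least $r$ for an arbitrary L\'evy process and an arbitrary bounded interval (Theorem \ref{T1}). It is finite exactly when both Wiener--Hopf factors are products of finitely many quotients of gamma functions (Theorem \ref{T2}). It equals one only for the exponential changes of measure of $\xi^*$ (Corollary \ref{C1}). We then determine $f_i$ and $g_i$ for any number of gamma factors (Theorems \ref{T3} and \ref{T4}). Finally, we show that up to dilation this is the whole class of processes with holonomic exit laws (Theorem \ref{T5}).

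Several ideas are borrowed. Latta \cite{La} observed that a differential equation for a convolution kernel yields one for solutions of the truncated convolution equation; see \cite{AB} for an example leading to Painlev\'e III. Finite rank commutators, and their link with Riemann--Hilbert problems and isomonodromy, are familiar from \cite{IIKS,TW,BD}. The deformation equations that we meet are of the kind studied in \cite{GIL}. Theorem \ref{T1} is modelled on Kronecker's theorem on Hankel operators.

Section 2 fixes the notation. Section 3 deals with the number of terms in (\ref{rank}), Section 4 with their computation, and Section 5 with holonomic exit laws.

\section{Preliminaries on L\'evy processes of gamma type}

Let $\xi$ be a real L\'evy process, with law $P_x$ when issued from $x$. It may be killed at an independent exponential time $\zeta$, and is then sent to an isolated cemetery point where all functions vanish. We write $E_0[e^{z\xi_t}]=e^{-t\Psi(z)}$ for $z\in i\R$, and assume only that $\Psi\not\equiv0$.

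We use three facts from fluctuation theory; see \cite[Chapter VI]{Be} and \cite[Chapters 6 and 7]{Ky}. First, $\Psi(z)=\kappa(-z)\hat\kappa(z)$, where the Bernstein functions $\kappa,\hat\kappa$ are the Laplace exponents of the ascending and descending ladder height subordinators. Their potential measures $U,\hat U$ have Laplace transforms $1/\kappa$ and $1/\hat\kappa$. Second, if $\overline\xi$ is the running supremum and $\Phi\ge0$,
\begin{equation}\label{occ}
E_0\int_0^\zeta\Phi(\overline\xi_t,\overline\xi_t-\xi_t)\,\ud t=\iint\Phi\,\ud U\,\ud\hat U.
\end{equation}
Third, the law $\mathsf P(s,\ud t)$ of the overshoot at first entry into $[s,\infty)$ is that of the ascending ladder height process, and
\begin{equation}\label{PR}
\iint e^{-\lambda s-\mu t}\,\mathsf P(s,\ud t)\,\ud s=\frac{\kappa(\lambda)-\kappa(\mu)}{(\lambda-\mu)\kappa(\lambda)},\qquad\lambda,\mu>0.
\end{equation}
The same statements hold for $-\xi$ with the hats exchanged.

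We say that $\xi$ is of \emph{gamma type} if, for some $n,\hat n\ge0$ and complex parameters,
\begin{equation}\label{gam}
\kappa(\lambda)=c\prod_{i=1}^n\frac{\Gamma(\lambda+\beta_i)}{\Gamma(\lambda+\delta_i)},\qquad
\hat\kappa(\lambda)=\hat c\prod_{j=1}^{\hat n}\frac{\Gamma(\lambda+\hat\beta_j)}{\Gamma(\lambda+\hat\delta_j)}.
\end{equation}
Its \emph{indices} are $p=\sum(\beta_i-\delta_i)$ and $\hat p=\sum(\hat\beta_j-\hat\delta_j)$, and we put $\alpha=p+\hat p$. Both indices lie in $[0,1]$, since $\kappa(\lambda)\sim c\lambda^p$ at infinity.

Examples exist for all $n,\hat n\ge1$. If $0\le\delta_1<\beta_1<\dots<\delta_n<\beta_n<\delta_1+1$, the zeros and poles of $\kappa$ interlace, so $\kappa$ is a complete Bernstein function, and $0<p<1$. Any two such functions are the factors of a possibly killed L\'evy process, by Vigon's theorem of philanthropy \cite{Vi}.

Write the generator as $\cL\varphi(x)=\langle\Lambda,\varphi(x+\cdot)\rangle$. The distribution $\Lambda$ has order at most two and equals the L\'evy measure away from $0$. Let $\eb$ be the function $x\mapsto e^x$, and set
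\[
\cM\varphi(x)=\langle(e^t-1)\Lambda,\varphi(x+\cdot)\rangle,\qquad\text{so that}\qquad \cL(\eb\varphi)=\eb(\cL\varphi+\cM\varphi).
\]
These convolution operators act on compactly supported distributions. The \emph{order} $d$ of $\xi$ is the least degree of a non-zero polynomial $D$ such that
\begin{equation}\label{E}
D(\partial)\cM=N(\partial)\cL
\end{equation}
for some polynomial $N$; we put $d=\infty$ if there is none. Thus $\Lambda$ is to solve, on the whole line, a generalised hypergeometric equation in the variable $e^t$.

For an open interval $I$, let $T_I=\inf\{t\ge0:\xi_t\notin I\}$ and
\[
H_I(x,\ud y)=P_x(\xi_{T_I}\in\ud y),\qquad G_I\psi(x)=E_x\int_0^{T_I}\psi(\xi_t)\,\ud t.
\]
If $I$ is bounded, so is $G_I1$. We then define the \emph{rank} $r_I$ as the least $r$ such that (\ref{rank}) holds for almost every $x\in I$, with Borel functions $f_i$ and complex Radon measures $g_i$ on $\R\setminus I$. Again $r_I=\infty$ if there is no such $r$.

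\begin{lemma}\label{L1}
Let $I=(a,b)$ be bounded, and let $\varphi,\psi$ be bounded Borel functions with compact support.
\begin{itemize}
\item[(i)] As distributions in $I$, $\cL H_I\varphi=0$ and $\cL G_I\psi=-\psi$.
\item[(ii)] If $\eb\cM H_I\varphi=\psi$ in $I$, then $H_I(\eb\varphi)-\eb H_I\varphi=G_I\psi$ a.e.\ in $I$.
\item[(iii)] A compactly supported distribution $\mu$ that annihilates $\cL C_c^\infty$ is zero.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $u=H_I\varphi+G_I\psi$. Then $u(\xi_t)+\int_0^t\psi(\xi_s)\ud s$, stopped at $T_I$, is a martingale. Let $\eta$ be smooth and supported in $(-\ep,\ep)$, and let $I'=(a+\ep,b-\ep)$. Averaging over translations shows that the same holds for $u*\eta$ and $\psi*\eta$, with stopping at $T_{I'}$. By Dynkin's formula, $\cL(u*\eta)=-\psi*\eta$ in $I'$, which proves (i).

(ii) Now put $u=\eb H_I\varphi$, so that $\cL u=\psi$ in $I$. Let $I_n=(a+4^{-n},b-4^{-n})$ and $|s|<4^{-n}/2$. Apply Dynkin's formula to a mollification of $u$, in $I_n+s$ and with starting point $x+s$. As the mollifier shrinks, each term converges in $L^1(\ud s)$. By Fubini's theorem we can therefore choose $s_n$ so that the increasing intervals $J_n=I_n+s_n$ satisfy
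\[
H_{J_n}u-u=G_{J_n}\psi\quad\text{a.e.}
\]
By quasi-left-continuity, $T_{J_n}\uparrow T_I$ and $\xi_{T_{J_n}}\to\xi_{T_I}$. Hence the bounded martingale $H_I\varphi(\xi_{T_{J_n}})$ converges to $\varphi(\xi_{T_I})$, and dominated convergence gives (ii).

(iii) We have $\mu*\Lambda=0$. So the Fourier transform of $\mu$, which is entire, vanishes on the non-empty open set where $\Psi\ne0$.
\end{proof}

\section{Exit laws for general L\'evy processes: the rank}

\begin{theorem}\label{T1}
For every L\'evy process and every bounded interval $I$, we have $r_I=d$.
\end{theorem}

\begin{proof}
Suppose that $d<\infty$, and let $u_1,\dots,u_d$ be a basis of solutions of $D(\partial)u=0$. For $\varphi\in C_c$, put $h=H_I\varphi$. By (\ref{E}) and Lemma \ref{L1}(i), $D(\partial)\cM h=0$ in $I$, so that $\cM h=\sum g_i(\varphi)u_i$ there. The coefficient $g_i(\varphi)$ is the pairing of $\cM h$ with a fixed test function, that is, the integral of $h$ against a fixed smooth function. Hence $g_i$ is a Radon measure on $\R\setminus I$. Lemma \ref{L1}(ii), applied to a countable dense family of functions $\varphi$, gives (\ref{rank}) with $f_i=e^{-\bullet}G_I(\eb u_i)$. Thus $r_I\le d$.

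Conversely, suppose that $r=r_I<\infty$, where $I=(a,b)$. Let $\mathcal H$ be the space of $h\in C_c^\infty(\R)$ with $\cL h=0$ in $I$. For such $h$, Dynkin's formula gives $H_Ih=h$ and
\[
G_I(\eb\cM h)=H_I(\eb h)-\eb H_Ih\in\operatorname{span}(\eb f_1,\dots,\eb f_r).
\]
Since $G_I$ is injective by Lemma \ref{L1}(i), the space $\{\cM h|_I:h\in\mathcal H\}$ has dimension at most $r$. It is stable under differentiation, because $\mathcal H$ is. So there is a non-zero polynomial $D$ of degree at most $r$ such that $\mathcal A=D(\partial)\cM$ satisfies $\mathcal Ah=0$ in $I$ for all $h\in\mathcal H$. It remains to show that $\mathcal A=N(\partial)\cL$.

Let $0<\ep<1$, let $J=(a-\ep,b+\ep)$, and let $\eta$ be smooth and supported in $(-\ep,\ep)$. For $\varphi\in C_c^\infty$ we have $H_J\varphi=\varphi+G_J\cL\varphi$ and $\eta*H_J\varphi\in\mathcal H$. Hence, for $x\in I$,
\[
\mathcal A(\eta*\varphi)(x)=-\big(\mathcal A\eta*G_J\cL\varphi\big)(x)=\int\cL\varphi(x+t)\,\mu_x(\ud t).
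\]
Here $\mu_x$ is a complex measure carried by $J-x$, which does not depend on $\varphi$. Its total variation is at most $c\|\eta\|_{C^{r+2}}$, with $c$ independent of $\ep$. Translating $\varphi$, we get
\begin{equation}\label{mu}
\mathcal A(\eta*\varphi)(0)=\int\cL\varphi\,\ud\mu_x\qquad\text{for every }x\in I.
\end{equation}
By Lemma \ref{L1}(iii), $\mu_x=\mu^\eta$ depends only on $\eta$. It is therefore supported in $\bigcap_{x\in I}(\overline J-x)=[-\ep,\ep]$.

Put $\tilde\mu^\eta(z)=\int e^{zt}\mu^\eta(\ud t)$ and $\tilde\eta(z)=\int e^{-zt}\eta(t)\ud t$. Compute $\mathcal A(\eta_1*\eta_2*\varphi)(0)$ from (\ref{mu}) in two ways. Lemma \ref{L1}(iii) then gives $\tilde\mu^{\eta_1}\tilde\eta_2=\tilde\mu^{\eta_2}\tilde\eta_1$, so that $N=\tilde\mu^\eta/\tilde\eta$ does not depend on $\eta$. Given $z$, take $\ep=1/(2+2|z|)$, and let $\eta$ be a fixed smooth probability density on $(-1,1)$ rescaled to $(-\ep,\ep)$. Then $|\tilde\eta(z)|>1/3$ and $|\tilde\mu^\eta(z)|\le c'\ep^{-r-3}$. So $N$ is entire and of polynomial growth, hence a polynomial. Now (\ref{mu}) reads $\mathcal A(\eta*\varphi)(0)=N(\partial)\cL(\eta*\varphi)(0)$. Letting $\eta$ tend to the Dirac mass gives (\ref{E}), and so $d\le r$.
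\end{proof}

The order can be read from the Wiener--Hopf factors.

\begin{theorem}\label{T2}
A L\'evy process has finite order if and only if it is of gamma type. In that case $d\le n+\hat n$, and every pair $(D,N)$ in (\ref{E}) satisfies
\begin{equation}\label{ND}
1+\frac{N(z)}{D(z)}=\frac{\Psi(z+1)}{\Psi(z)}
=\prod_{i=1}^n\frac{z+1-\delta_i}{z+1-\beta_i}\prod_{j=1}^{\hat n}\frac{z+\hat\beta_j}{z+\hat\delta_j}
=1+\frac\alpha z+O(z^{-2}).
\end{equation}
In particular, $d=n+\hat n$ if no cancellation occurs in this product.
\end{theorem}

\begin{proof}
Put $Q(\lambda)=\kappa(\lambda+1)/\kappa(\lambda)$. From (\ref{PR}),
\begin{equation}\label{K}
K(\lambda,\mu):=\iint e^{-\lambda s-\mu t}(1-e^{-s-t})\mathsf P(s,\ud t)\,\ud s
=\frac{\kappa(\mu)}{\kappa(\lambda+1)}\,\frac{Q(\mu)-Q(\lambda)}{\lambda-\mu}.
\end{equation}
Suppose that $d<\infty$. For $t\ge0$, $\mathsf P(s,\ud t)$ is the increasing limit of $H_{(-m,0)}(-s,\ud t)$ as $m\to\infty$. By Theorem \ref{T1}, $K$ is thus a pointwise limit of kernels of rank at most $d$, and so has rank at most $d$. Hence, for distinct $\mu_0,\dots,\mu_d$, there is a non-trivial relation
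\[
\sum_j c_j\frac{Q(\mu_j)-Q(\lambda)}{\lambda-\mu_j}=0,
\]
which shows that $Q$ is rational. A Bernstein function satisfies $1\le\kappa(\lambda+s)/\kappa(\lambda)\le1+s/\lambda$. So $Q(\infty)=1$, and we may write $Q=\prod(\lambda+\beta_i)/(\lambda+\delta_i)$. The quotient $\omega$ of $\kappa$ by the corresponding gamma product is $1$-periodic, and $\omega(\lambda+s)/\omega(\lambda)\to1$ as $\lambda\to\infty$. It is therefore constant. The same argument applies to $\hat\kappa$.

Conversely, assume (\ref{gam}). Let $\tilde D$ and $D$ be the numerator and denominator of the product in (\ref{ND}), before any cancellation. Then
\[
D(z)\Psi(z+1)=\tilde D(z)\Psi(z)=\kappa(-z)\hat\kappa(z+1)\prod_i(z+1-\delta_i)\prod_j(z+\hat\delta_j).
\]
The last expression shows that this function has no pole in the strip $-1\le\Re z\le0$ and has polynomial growth there. By Fourier inversion, for $\varphi\in C_c^\infty$,
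\[
D(\partial)(\cL+\cM)\varphi(x)=-\frac1{2\pi i}\int_{\Re z=-1}D(z)\Psi(z+1)e^{zx}\tilde\varphi(z)\,\ud z.
\]
Moving the contour to $\Re z=0$ gives $\tilde D(\partial)\cL\varphi(x)$. This is (\ref{E}) with $N=\tilde D-D$. Any other pair $(D^*,N^*)$ satisfies $(D^*N-DN^*)(\partial)\cL=0$, whence $N^*/D^*=N/D$.
\end{proof}

Order zero thus means $\cM=0$, that is, $\xi$ stands still until it is killed. The next result is a converse to (\ref{ckp}). Brownian motion and linear drifts count as strictly stable in it.

\begin{corollary}\label{C1}
The exit law from one bounded interval has rank one if and only if there are $\gamma\in\R$ and the generator $\mathcal S\neq0$ of a strictly stable process such that
\begin{equation}\label{one}
\cL\varphi(0)=\mathcal S\big[y^{\gamma-1}\varphi(\log y)\mathbf 1_{\{y>0\}}\big](1),\qquad\varphi\in C_c^\infty.
\end{equation}
\end{corollary}

\begin{proof}
Suppose that $d=1$. Taking real parts in (\ref{E}) and using (\ref{ND}), we may write $N=\alpha$ and $D(z)=z+\gamma-\alpha$ with $\gamma$ real. If $\alpha=0$, then $(e^t-1)\Lambda$ is a multiple of an exponential on $\R$. It must vanish, since the L\'evy measure is positive on both sides of $0$, and then $d=0$. Hence $\alpha>0$.

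Write $\Lambda(t)=e^{\gamma t}\Lambda_0(e^t-1)$, with $\Lambda_0$ a distribution on $(-1,\infty)$. Then (\ref{E}) becomes Euler's equation $s\Lambda_0'=-(1+\alpha)\Lambda_0$. So $\Lambda_0$ extends to a homogeneous distribution of degree $-1-\alpha$ on $\R$. It is non-negative on non-negative test functions that vanish at $0$, and so defines a L\'evy generator up to an additive constant. Its symbol is homogeneous of degree $\alpha>0$. Hence the constant is zero and the generator is strictly stable, which is (\ref{one}). The change of variable can be reversed, and this proves the converse.
\end{proof}

For $\gamma=1$, (\ref{one}) is the generator of $\xi^*$; see \cite{CC}. The other values of $\gamma$ give its exponential changes of measure, among them $\xi^\uparrow$ and $\xi^\downarrow$.

\section{Exit laws for processes of gamma type: intervals}

In this section $\xi$ is of gamma type and of order $d\ge1$. Write
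\[
D(z)=z^d+D_1z^{d-1}+\dots+D_d,\qquad N(z)=N_1z^{d-1}+\dots+N_d,\qquad N_1=\alpha.
\]
Let $\be=(1,0,\dots,0)$ and $\bn=(N_1,\dots,N_d)^{\mathsf T}$. Let $C$ be the $d\times d$ matrix with first column $-(D_1,\dots,D_d)^{\mathsf T}$, ones on the superdiagonal and zeros elsewhere. Define a column $v=(v_1,\dots,v_d)^{\mathsf T}$ of distributions by
\[
v_1=(e^t-1)\Lambda,\qquad v_{j+1}=-v_j'+D_jv_1-N_j\Lambda.
\]
Equation (\ref{E}) says that $v_{d+1}=0$. So the operator $\cV\varphi(x)=\langle v,\varphi(x+\cdot)\rangle$ satisfies
\begin{equation}\label{V}
\be\cV=\cM,\qquad(\partial-C)\cV=\bn\cL.
\end{equation}
Away from $0$, $v$ is an analytic solution of the hypergeometric system
\begin{equation}\label{hyp}
v'=-\Omega_0v,\qquad\Omega_0(z)=C+\frac{\bn\be}{e^z-1}.
\end{equation}
These objects are explicit in terms of the L\'evy density, and they do not involve an interval.

\subsection{Calculations for half-lines}

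\begin{lemma}\label{L2}
The measure $U$ has an analytic density on $(0,\infty)$. For almost every $s>0$,
\[
(1-e^{-s-t})\,\mathsf P(s,\ud t)=\sum_i\phi_i(s)\chi_i(\ud t),
\]
a finite sum in which the $\phi_i$ are bounded functions and the $\chi_i$ are finite measures on $[0,\infty)$. On $(0,\infty)$, each of them is an analytic solution of a linear differential equation with coefficients polynomial in $e^{-\bullet}$. If $0<p<1$, then $\chi_i$ has no atom at $0$, and its density is $c_it^{-p}+o(1)$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
Suppose that a measure $\sigma$ on $[0,\infty)$ has a Laplace transform $\Phi$ with $P_1(\lambda)\Phi(\lambda+1)=P_2(\lambda)\Phi(\lambda)$, where $P_1,P_2$ are monic polynomials of the same degree. Then $P_1(\partial)(e^{-\bullet}\sigma)=P_2(\partial)\sigma$. This equation has leading coefficient $e^{-\bullet}-1$, so $\sigma$ is analytic on $(0,\infty)$. In particular this applies to $U$.

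Since $Q$ is rational and bounded at infinity, (\ref{K}) takes the form
\[
K(\lambda,\mu)=\sum_i\frac{R_i(\lambda)}{\kappa(\lambda+1)}\;R_i^*(\mu)\kappa(\mu),
\]
where $(R_i)$ and $(R_i^*)$ are linearly independent families of rational functions vanishing at infinity. By independence, each first factor is a combination of functions $K(\cdot,\mu_j)$, and so is the Laplace transform of a bounded function $\phi_i$. Likewise, each second factor is the transform of a finite measure $\chi_i$. The first paragraph applies to both.

Finally, Stirling's formula gives $R_i^*(\mu)\kappa(\mu)=c_i\Gamma(1-p)\mu^{p-1}+O(|\mu|^{p-2})$ in a right half-plane. The remainder is integrable on vertical lines. It is therefore the transform of a continuous function on $\R$ that vanishes on $(-\infty,0]$.
\end{proof}

\begin{lemma}\label{L3}
Let $x\in I\subset J$, with $J$ bounded. Then $E_x[T_J-T_I]\le c\,|J\setminus I|$, where $c$ depends only on an upper bound for $|J|$ and a lower bound for the distance from $x$ to $\R\setminus I$. For $\varphi\in C_c$, both $H_I\varphi(x)$ and $G_I\varphi(x)$ are continuous in $x\in I$ and in the end points of $I$.
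\end{lemma}

\begin{proof}
Let $I=(a,b)$ and $J=(a',b')$. Between $T_I$ and $T_J$, the supremum lies in $[b,b']$ or the infimum lies in $[a',a]$, and the range is at most $|J|$. By (\ref{occ}) and its dual,
\[
E_x[T_J-T_I]\le U[b-x,b'-x]\,\hat U[0,|J|]+\hat U[x-a,x-a']\,U[0,|J|].
\]
The bound now follows from Lemma \ref{L2}. It shows that exit times from slightly larger intervals decrease to $T_I$. As in Lemma \ref{L1}, exit times from slightly smaller intervals increase to $T_I$, and the exit positions converge. Since the paths are c\`adl\`ag, $(T_{I'},\xi_{T_{I'}})\to(T_I,\xi_{T_I})$ almost surely as $I'\to I$. Translation invariance and dominated convergence finish the proof.
\end{proof}

\subsection{Calculations for bounded intervals}

By translation, we may take $I=(a,b)$ with $a<0<b$.

\begin{theorem}\label{T3}
There are $d\times d$ matrices $A$ and $B$, a row $f$ and a column $g$ such that
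\[
P_x(\xi_{T_I}\in\ud y)=\frac{f(x)g(y)}{e^{y-x}-1}\,\ud y,\qquad x\in I,\quad y\notin[a,b],
\]
and
\begin{equation}\label{sys}
f'=f\Omega,\qquad g'=-\Omega g,\qquad\Omega(z)=C+\frac A{e^{z-a}-1}+\frac B{e^{z-b}-1}.
\end{equation}
As functions of $b$, the matrices are analytic and satisfy
\begin{equation}\label{sch}
\partial_bA=\frac{[A,B]}{1-e^{a-b}},\qquad\partial_bB=[B,C]-\frac{[A,B]}{e^{b-a}-1}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the factors.} Let $I$ be any bounded interval. By (\ref{V}) and Lemma \ref{L1}(i),
\[
g_I(\varphi)=e^{-xC}\cV H_I\varphi(x)
\]
does not depend on $x\in I$. As in Theorem \ref{T1}, $g_I$ is a column of Radon measures on $\R\setminus I$. Put $F_I=G_I[\eb\be e^{\bullet C}]$ and $f_I=e^{-\bullet}F_I$. Lemmas \ref{L1}(ii) and \ref{L3} give
\begin{equation}\label{Fg}
(e^y-e^x)H_I(x,\ud y)=F_I(x)g_I(\ud y)\qquad\text{for all }x\in\R,
\end{equation}
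both sides being zero when $x\notin I$. The definitions also give
\begin{equation}\label{tr}
f_{I+\ep}(x+\ep)=f_I(x)e^{\ep C},\qquad g_{I+\ep}(\ep+\ud y)=e^{-\ep C}g_I(\ud y).
\end{equation}

\emph{Step 2: nested intervals.} For $I\subset J$, define the matrix function
\[
Y_{IJ}(z)=1+\int_{J\setminus I}\frac{g_I(\ud y)F_J(y)}{e^y-e^z}.
\]
The strong Markov property gives $F_J=F_I+H_IF_J$ and $g_J(\varphi)=g_I(H_J\varphi)$. Substituting (\ref{Fg}), we find that
\begin{equation}\label{nest}
f_J=f_IY_{IJ}\quad\text{in }I,\qquad g_I=Y_{IJ}\,g_J\quad\text{outside }\overline J.
\end{equation}
By Theorem \ref{T1}, the components of $F_I$ are linearly independent. Choose $x_1,\dots,x_d\in I$ such that the rows $F_I(x_j)$ form an invertible matrix. Then (\ref{Fg}) expresses $g_I$ in terms of the measures $(e^y-e^{x_j})H_I(x_j,\ud y)$. Also $|F_J|\le cG_J1$ and $H_IG_J1(x_j)=E_{x_j}[T_J-T_I]$. By Lemma \ref{L3}, the total variation of $g_I(\ud y)F_J(y)$ is therefore $O(|J\setminus I|)$, locally uniformly in $I$ and $J$.

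\emph{Step 3: the linear system.} Take $I=(a,b)$, $I'=I+\ep$ and $J=(a,b+\ep)$. By Step 2, every sequence $\ep\downarrow0$ has a subsequence along which the limits
\begin{equation}\label{AB}
A=-\lim\frac{e^{-a}}\ep\int g_{I'}(\ud y)F_J(y),\qquad B=\lim\frac{e^{-b}}\ep\int g_I(\ud y)F_J(y)
\end{equation}
exist. Along it, locally uniformly in $e^z\ne e^a,e^b$,
\begin{equation}\label{exp}
Y_{I'J}(z)=1+\frac{\ep A}{e^{z-a}-1}+o(\ep),\qquad Y_{IJ}(z)=1-\frac{\ep B}{e^{z-b}-1}+o(\ep).
\end{equation}
Write $f=f_I$ and $g=g_I$. By (\ref{tr}) and (\ref{nest}),
\[
f(x)Y_{IJ}(x)=f(x-\ep)e^{\ep C}Y_{I'J}(x),\qquad
Y_{IJ}(y)^{-1}g(\ud y)=Y_{I'J}(y)^{-1}e^{-\ep C}g(\ud y-\ep).
\]
Inserting (\ref{exp}) gives (\ref{sys}) in the sense of distributions. So $f$ is analytic in $I$, and $g$ is analytic outside $[a,b]$.

\emph{Step 4: comparison with (\ref{hyp}).} For $x\in I$ and $e^z\notin[e^a,e^b]$, put
\[
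\psi_I=\frac{F_I}{\eb-e^z},\qquad Y_{x,I}(z)=1+e^{-xC}\cV\psi_I(x),\qquad Y=Y_{0,I}.
\]
This makes sense because $\psi_I$ is smooth in $I$ and $v$ is smooth away from $0$. Integrating (\ref{Fg}) against $\psi_J(y)$ and using $H_IF_J=F_J-F_I$ gives $\psi_J=H_I\psi_J+\psi_IY_{IJ}$. Applying $e^{-xC}\cV$, we obtain
\begin{equation}\label{coc}
Y_{x,J}=Y_{x,I}\,Y_{IJ}.
\end{equation}
We use this for both $I$ and $I'$, together with (\ref{tr}):
\[
Y(z)Y_{IJ}(z)=Y_{0,J}(z)=e^{-\ep C}Y_{-\ep,I}(z-\ep)e^{\ep C}Y_{I'J}(z).
\]
The terms of order $\ep$ give $Y'=Y\Omega-CY-\partial_xY_{x,I}|_{x=0}$. By (\ref{V}), the last derivative equals $\bn\cL\psi_I(0)$. Next, $F_I=(\eb-e^z)\psi_I$ and $\cL F_I(0)=-\be$, so that
\[
(e^z-1)\cL\psi_I(0)=\be+\cM\psi_I(0)=\be Y(z).
\]
Hence
\begin{equation}\label{gauge}
Y'=Y\Omega-\Omega_0Y.
\end{equation}

\emph{Step 5: dependence on $b$.} The matrix $Y$ is invertible for large $\Re z$, since it tends to $1$. So (\ref{gauge}) determines $\Omega$, and the limits (\ref{AB}) do not depend on the subsequence. By (\ref{coc}) and Step 2, $Y$ is locally Lipschitz in $b$, locally uniformly in $z$. Hence $A$ and $B$ are continuous in $b$. By (\ref{exp}) and (\ref{coc}), the right derivative of $Y$ in $b$ is $-Y\Omega_b$, where $\Omega_b=B/(e^{z-b}-1)$. Thus $Y$ is $C^1$ in $b$, and so are $A$ and $B$. Cross-differentiation with (\ref{gauge}) gives
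\[
\partial_b\Omega+\partial_z\Omega_b=[\Omega_b,\Omega].
\]
The residues at $z=a$ and $z=b$ are the equations (\ref{sch}), which imply analyticity.
\end{proof}

In the variable $e^z$, the system (\ref{sys}) is Fuchsian with singular points $0,e^a,e^b,\infty$, and (\ref{sch}) are its Schlesinger equations.

\subsection{Calculations for indices in $(0,1)$}

We now assume that $0<p,\hat p<1$, as is the case in (\ref{ckp}), and single out the relevant solution of (\ref{sys}) and (\ref{sch}).

Let $\Sigma=\{|\Im z|<\pi\}$, and let $\cR$ be the space of solutions of (\ref{hyp}) that are holomorphic in $\Sigma$. Let $v_+$ be the continuation of $v|_{(0,\infty)}$ to $\Sigma\setminus(-\infty,0]$, and $v_-$ that of $v|_{(-\infty,0)}$ to $\Sigma\setminus[0,\infty)$. Powers have their principal values. We look for a $d\times d$ matrix $Z(z)$ with the following properties.
\begin{itemize}
\item[(R1)] $Z$ is a holomorphic function of $e^z\in\overline{\mathbb C}\setminus[e^a,e^b]$, equal to $1$ at $e^z=\infty$.
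\item[(R2)] For each $w\in\cR$, $Zw$ extends holomorphically to $\Sigma$.
\item[(R3)] $k(z)=(z-b)^pZ(z)v_+(z)$ extends holomorphically to $\Sigma\setminus(-\infty,a]$.
\item[(R4)] $\hat k(z)=(a-z)^{\hat p}Z(z)v_-(z)$ extends holomorphically to $\Sigma\setminus[b,\infty)$.
\end{itemize}

\begin{theorem}\label{T4}
The space $\cR$ has dimension $d-1$, and (R1)--(R4) have exactly one solution. Let $W$ be the $d\times(d-1)$ matrix whose columns are the images under $Z$ of a basis of $\cR$. The exit law from $(a,b)$ has no atom at $a$ or $b$. For $a<x<b<y$,
\[
P_x(\xi_{T_I}\in\ud y)=\frac{\sin\pi p}{\pi}\left(\frac{b-x}{y-b}\right)^{p}
\frac{\det[W(x),k(y)]}{\det[W(x),k(x)]}\,\frac{\ud y}{e^{y-x}-1},
\]
and for $y<a<x<b$,
\[
P_x(\xi_{T_I}\in\ud y)=\frac{\sin\pi\hat p}{\pi}\left(\frac{x-a}{a-y}\right)^{\hat p}
\frac{\det[W(x),\hat k(y)]}{\det[W(x),\hat k(x)]}\,\frac{\ud y}{1-e^{y-x}}.
\]
The matrices $A$ and $B$ have rank one and traces $\hat p$ and $p$, and $\Omega=(Z\Omega_0-Z')Z^{-1}$.
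\end{theorem}

\begin{proof}
\emph{Step 1: behaviour at the end points.} The strong Markov property gives, for $t\ge0$,
\[
H_I(x,b+\ud t)=\mathsf P(b-x,\ud t)-\int_{(-\infty,a]}H_I(x,\ud y)\,\mathsf P(b-y,\ud t).
\]
Lemma \ref{L2} and its dual show that, for almost every $x$, $H_I(x,\cdot)$ is absolutely continuous, being dominated by the two half-line laws. The display and Lemma \ref{L2} then show that its density at $b+t$ is $c(x)t^{-p}+o(1)$ as $t\downarrow0$. Choose the points $x_j$ of the previous proof among these $x$. It follows that $g$ has no atom at $a$ or $b$, and that
\begin{equation}\label{gb}
g(b+t)=\bk\,t^{-p}+o(1),\qquad t\downarrow0,
\end{equation}
for some column $\bk$. Also, by (\ref{occ}), $|f(x)|\le c\,U[0,b-x]$. As $U\{0\}=1/\kappa(\infty)=0$, we get $f(b-)=0$.

By (\ref{AB}) and (\ref{gb}), the range of $B$ is contained in $\mathbb C\bk$. If $B$ were zero, the system for $f$ would be regular at $b$, and $f(b-)=0$ would force $f\equiv0$. So $B$ has rank one and $\bk\ne0$. Integrating $g'=-\Omega g$ gives $g(b+t)=p^{-1}B\bk\,t^{-p}+o(t^{-p})$. Thus $B\bk=p\bk$, and $B$ has trace $p$.

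Since $0<p<1$, the system $u'=-\Omega u$ has a fundamental matrix $S(z)(z-b)^{-B}$ near $b$, with $S$ holomorphic and $S(b)=1$. Hence
\[
g(b+t)=S(b+t)(\bk t^{-p}+\bk_0),\qquad f(x)=\mathbf m\,(b-x)^BS(x)^{-1},
\]
for some $\bk_0\in\ker B$ and some row $\mathbf m\ne0$. By (\ref{gb}), $\bk_0=0$. So $(z-b)^pg(z)$ is holomorphic at $b$, and it extends to $\Sigma\setminus(-\infty,a]$. The condition $f(b-)=0$ says that $\mathbf m$ annihilates $\ker B$.

Let $\mathcal N$ be the space of solutions of $u'=-\Omega u$ in $I$ for which the constant $fu$ is zero. It has dimension $d-1$, and we have just seen that its elements are holomorphic at $b$. The same arguments apply at $a$, with $A$ and $\hat p$. Hence the elements of $\mathcal N$ are holomorphic in $\Sigma$.

\emph{Step 2: existence.} By definition,
\begin{equation}\label{Y}
Y(z)=1+\Big\langle v,\frac{F_I}{\eb-e^z}\Big\rangle,
\end{equation}
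so $Y$ satisfies (R1). By (\ref{gauge}) and Liouville's formula,
\begin{equation}\label{det}
\det Y(z)=(1-e^{a-z})^{\hat p}(1-e^{b-z})^p(1-e^{-z})^{-\alpha}.
\end{equation}
This has no zero for $e^z\notin[e^a,e^b]$, including $e^z=0$. So $Z=Y^{-1}$ satisfies (R1) too.

For $u\in\mathcal N$ we have $F_Iu=0$, and therefore
\[
Y(z)u(z)=u(z)+\Big\langle v,\,F_I\,\frac{u(z)-u(\bullet)}{\eb-e^z}\Big\rangle.
\]
The right-hand side is holomorphic in $\Sigma$, and it solves (\ref{hyp}) by (\ref{gauge}). So $Y$ maps $\mathcal N$ injectively into $\cR$. On the other hand $\dim\cR<d$, because the Wronskian of (\ref{hyp}) behaves like $z^{-\alpha}$ at $0$. Thus $\dim\cR=d-1$ and $Z\cR=\mathcal N$, which proves (R2).

Now take $\varphi$ supported outside $[a,b]$, and insert (\ref{Fg}) in $g(\varphi)=\langle v,H_I\varphi\rangle$. This gives
\begin{equation}\label{Yg}
Y(y)g(y)=v(y),\qquad y\notin[a,b].
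\end{equation}
So $g=Zv$, and (R3) and (R4) follow from Step 1.

\emph{Step 3: uniqueness.} The matrix $[W,k]$ is invertible throughout $\Sigma\setminus(-\infty,a]$. Indeed, away from $b$ it is a fundamental matrix with its last column rescaled, and at $b$ its columns are a basis of $\ker B$ together with $\bk$. If $\tilde Z$ is another solution, then $\tilde ZZ^{-1}=[\tilde W,\tilde k][W,k]^{-1}$ extends holomorphically across $(a,b]$. Using $\hat k$, it also extends across $[a,b)$. It is thus a holomorphic function of $e^z$ on the whole sphere, and so equals $1$.

\emph{Step 4: normalisation.} For $x\in I\setminus\{0\}$, the Plemelj formula applied to (\ref{Y}) gives
\[
Y(x+i0)-Y(x-i0)=2\pi i\,v(x)f(x).
\]
For $0<x<b$, the definition of $k$ gives $Y(x\pm i0)k(x)=e^{\pm i\pi p}(b-x)^pv(x)$, and $v(x)\ne0$ by (\ref{Yg}). Similarly, $Y(x\pm i0)\hat k(x)=e^{\mp i\pi\hat p}(x-a)^{\hat p}v(x)$ for $a<x<0$. Subtracting, and continuing analytically to all of $I$, we get
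\[
f(x)k(x)=\frac{\sin\pi p}\pi(b-x)^p,\qquad f(x)\hat k(x)=-\frac{\sin\pi\hat p}\pi(x-a)^{\hat p}.
\]
Since $f(x)W(x)=0$, the linear form $f(x)$ is proportional to $\det[W(x),\,\cdot\,]$, and the last display fixes the factor. It remains to insert $g(y)=(y-b)^{-p}k(y)$ and $g(y)=(a-y)^{-\hat p}\hat k(y)$ in Theorem \ref{T3}.
\end{proof}

The theorem gives the monodromy of (\ref{sys}) explicitly. At $e^z=0$ and $e^z=\infty$ it is that of the hypergeometric system (\ref{hyp}). The monodromies at $b$ and $a$ both fix $Z\cR$, and they multiply $Zv_+$ by $e^{-2\pi ip}$ and $Zv_-$ by $e^{-2\pi i\hat p}$ respectively. With residues of rank one, (\ref{sch}) is an isomonodromic system of Fuji--Suzuki--Tsuda type \cite{GIL}, a higher order analogue of Painlev\'e VI.

\subsection{Calculations for $\xi^\uparrow$, $\xi^*$ and $\xi^\downarrow$}

For these processes we have, up to constant factors \cite{KP},
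\[
\kappa(\lambda)=\frac{\Gamma(\lambda+\alpha+1-\gamma)}{\Gamma(\lambda+\hat p+1-\gamma)},\qquad
\hat\kappa(\lambda)=\frac{\Gamma(\lambda+\gamma)}{\Gamma(\lambda+\gamma-\hat p)}.
\]
By Corollary \ref{C1}, $d=1$. So $W$ is empty, and $Z$ is the reciprocal of (\ref{det}). Since $v_+(z)=c_+e^{\gamma z}(e^z-1)^{-\alpha}$, we find
\[
k(z)=c_+e^{\gamma z}(e^z-e^a)^{-\hat p}\left(\frac{z-b}{e^z-e^b}\right)^p.
\]
The first formula of Theorem \ref{T4} is then exactly (\ref{ckp}). Rogozin's result has not been used.

\section{Holonomic exit laws}

One could hope for closed formulae of a shape other than (\ref{rank}). We show that a very broad notion of closed formula produces no new process.

Say that the exit law from an interval $I$ is \emph{holonomic} if the following holds for each component $I'$ of $\R\setminus\overline I$. On $I\times I'$, the measure $H_I(x,\ud y)\ud x$ has a real-analytic density, whose partial derivatives of all orders span a finite-dimensional space over $\mathbb C(e^x,e^y)$.

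We need a theorem of van der Put and Singer \cite[Chapter 4]{vPS}. Suppose that a sequence $(c_j)$ of non-zero complex numbers and the sequence $(1/c_j)$ both satisfy non-trivial linear recurrences with polynomial coefficients. Then $(c_j)$ is an interlacing of hypergeometric sequences. In particular, for some $m\ge1$, $c_{m(j+1)}/c_{mj}$ is a rational function of $j$ for all large $j$.

\begin{theorem}\label{T5}
For a L\'evy process $\xi$, the following are equivalent.
\begin{itemize}
\item[(i)] Its exit laws from all bounded intervals and half-lines are holonomic.
\item[(ii)] Its exit laws from $(-\infty,0)$ and $(0,\infty)$ are holonomic.
\item[(iii)] For some integer $m\ge1$, the process $m\xi$ is of gamma type.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma \ref{L2} and Theorem \ref{T3}, applied to $m\xi$, show that (iii) implies (i). Clearly (i) implies (ii). Assume (ii), and let $\nu$ be the L\'evy measure of $\kappa$. We claim that $\kappa(m\lambda+m)/\kappa(m\lambda)$ is rational for some $m$. This is clear if $\nu=0$, so let $\nu\ne0$.

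For a test function $\phi$ on $(0,\infty)^2$, the compensation formula for the ladder height process gives
\[
\iint\phi(s,t)\,\mathsf P(s,\ud t)\,\ud s=\iint U(\ud s)\,\nu(\ud t)\int_0^t\phi(s+\tau,t-\tau)\,\ud\tau.
\]
Hence $(\partial_s-\partial_t)\mathsf P=U\otimes\nu$ in the open quadrant, and this non-zero product has a holonomic density. Fixing one variable at a generic value, we see that each of $U$ and $\nu$ satisfies on $(0,\infty)$ a non-trivial linear differential equation with coefficients polynomial in $e^{-\bullet}$.

Now $1/\kappa$ and $\kappa$ are the Laplace transforms of distributions carried by $[0,\infty)$, equal on $(0,\infty)$ to $U$ and $-\nu$. These distributions satisfy the same equations up to terms supported at $0$. Multiplying by a high power of $1-e^{-\bullet}$ removes those terms. Taking Laplace transforms, we find that both $\Phi=\kappa$ and $\Phi=1/\kappa$ satisfy a non-trivial relation $\sum_lP_l(\lambda)\Phi(\lambda+l)=0$ with polynomial coefficients.

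Apply the theorem of van der Put and Singer to $c_j=\kappa(j)$. It gives $m$ and non-zero polynomials $q_1,q_2$ such that
\[
q_1(\lambda)\kappa(m\lambda+m)-q_2(\lambda)\kappa(m\lambda)
\]
vanishes at all large integers. This function is holomorphic and of polynomial growth in the right half-plane. Its zeros violate the Blaschke condition, so it vanishes identically. This proves the claim.

The claim remains true for multiples of $m$, so one $m$ serves for both $\kappa$ and $\hat\kappa$. The factors of $m\xi$ are $\kappa(m\lambda)$ and $\hat\kappa(m\lambda)$. They have the form (\ref{gam}), by the periodicity argument in the proof of Theorem \ref{T2}.
\end{proof}

As an application, the identities of \cite{CKP} have no holonomic extension that includes the exit time.

\begin{corollary}
Let $\xi$ be one of $\xi^\uparrow,\xi^*,\xi^\downarrow$, with two-sided jumps, and let $q>0$. Then the discounted laws $E_x[e^{-qT_I};\,\xi_{T_I}\in\ud y]$ have infinite rank for every bounded $I$. They fail to be holonomic for at least one of the two half-lines.
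\end{corollary}

\begin{proof}
These are the exit laws of the process with exponent $\Psi+q$. If either assertion failed, Theorems \ref{T1}, \ref{T2} and \ref{T5} would give an integer $m\ge1$ such that
\[
Q_0=\frac{\Psi(z+m)}{\Psi(z)}\qquad\text{and}\qquad Q_1=\frac{\Psi(z+m)+q}{\Psi(z)+q}
\]
are both rational. Then $(Q_0-Q_1)\Psi=q(Q_1-1)$. As $\Psi$ has infinitely many zeros, it is not rational, and so $Q_0=Q_1=1$. But $Q_0=1+m\alpha/z+O(z^{-2})$ by (\ref{ND}), a contradiction.
\end{proof}

Two points are left open. When an index equals $0$ or $1$, Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T5} apply, but we have not identified the monodromy as in Theorem \ref{T4}. Also, we do not know whether a holonomic exit law from a single bounded interval already implies (iii) in Theorem \ref{T5}.

\end{document}
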